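\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Dirichlet problem for $p$-convex graphs]
{A short proof of the existence of $p$-convex graphs\\ of prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Dong solved the Dirichlet problem for graphs on which the product of all $p$-fold sums of principal curvatures is a prescribed function $f(x,u,\nu)$, for $p\ge n/2$. We give a short proof of his theorem in full. It rests on one elementary inequality: when $p\ge n/2$, the least eigenvalue of the linearized operator times its trace is bounded below.
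\end{abstract}

\maketitle

\section{Introduction}

For a function $u$ on $\Omega\subset\R^n$, let $\nu$ be the upward unit normal of its graph. Let $\kappa_1\ge\dots\ge\kappa_n$ be the principal curvatures, with the sign that makes them nonnegative for convex $u$. The letters $I,J$ range over the $N=\binom np$ subsets of $\{1,\dots,n\}$ with $p$ elements. Put
\[
\kappa_I=\sum_{i\in I}\kappa_i,\qquad \M[u]=\prod_I\kappa_I .
\]
We call $u$ \emph{admissible} if all $\kappa_I>0$. For the solutions and subsolutions below it is equivalent to ask that all $\kappa_I\ge0$, since the product is positive.

\begin{theorem}[Dong {\cite[Theorem 1.2]{D22}}]\label{main}
Let $n/2\le p\le n$. Let $\Omega\subset\R^n$ be a smooth bounded domain that is strictly convex, that is, $\partial\Omega$ has positive principal curvatures. Let $f=f(x,z,\nu)\in C^\infty(\bar\Omega\times\R\times\mathbb S^n)$ satisfy $f>0$ and $f_z\ge0$. Suppose there is an admissible $\underline u\in C^2(\bar\Omega)$ with $\M[\underline u]\ge f(x,\underline u,\underline\nu)$ in $\Omega$ and $\underline u=0$ on $\partial\Omega$. Then
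\[
\M[u]=f(x,u,\nu)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\]
has a unique admissible solution $u\in C^\infty(\bar\Omega)$.
\end{theorem}

\subsection*{Previous results}
Caffarelli, Nirenberg and Spruck \cite{CNS} solved this problem for a general class of curvature functions with $f=f(x)$, and Ivochkina \cite{I} treated the $\sigma_k$ curvatures. The dependence of $f$ on $\nu$ creates difficulties in both the global and the boundary second derivative estimates. The global estimate is due to Chu and Jiao \cite{CJ} for $p=n-1$, and to Dong \cite{D23,D22} for $p\ge n/2$. Jiao and Sun \cite{JS} solved the Dirichlet problem for $p=n-1$, allowing also degenerate $f$ and more general domains. The only proof of Theorem~\ref{main} in the full range that I know of is that of \cite{D22}. Gong and Tu \cite{GoT} record the curvature estimate for $p<n/2$ as open, and we do not address that range.

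\subsection*{What is new}
The theorem is Dong's, and the contribution here is the proof. Let $F_i=\sum_{I\ni i}1/\kappa_I$ be the eigenvalues of the linearization of $\log\M$, and let $T=\sum F_i$. We observe that on the whole admissible cone
\begin{equation}\label{key}
F_i\,T\ge \M^{-2/N}\qquad\text{for every }i.
\end{equation}
This takes two lines to prove, and it is the only use of $p\ge n/2$. It simplifies both of the hard estimates.

\begin{itemize}
\item \emph{Boundary estimate.} In \cite{D22} the main differential inequality (Lemma 4.2 there) is proved in four cases, using a formula of Guan and Spruck and an inequality of Guan. A local barrier is then built from the distance function, a growth lemma, and the eigenvalue theorems of Weyl and Ostrowski. Here \eqref{key} shows that $\sum F_i\kappa_i^2$ is controlled by $T$ and any $n-1$ of its terms, which removes all the cases. It also absorbs first order terms, so that a fixed convex function serves as a barrier on all of $\Omega$.

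\item \emph{Global estimate.} In \cite{D22} the bound $T\ge c\kappa_1$ is proved, in two cases, under the condition $\kappa_n\ge-\delta\kappa_1$. The maximum principle argument is then carried out separately in two regimes, with linked small parameters. Here \eqref{key} needs no such condition, and Lemma~\ref{alg}(d) disposes of all third order terms at once. There is one computation, with one parameter.
\end{itemize}
Existence then follows from the plain continuity method, without degree theory.

The auxiliary functions are classical. Those of Sections~\ref{grad} and~\ref{glob} go back to \cite{CNS} and are used in \cite{JS,D22}. The function $W$ of Section~\ref{bdry}, and its exponential, come from Ivochkina \cite{I}. Using off-diagonal concavity against third order terms is an idea from \cite{CW,SUW}. Using $T$ to absorb the error caused by $\nu$ is from \cite{CJ,D23}. The description of the operator through $\Lambda^p\R^n$ and Lemma~\ref{alg}(c) are known; see \cite{HL,Di}.

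\subsection*{What is assumed}
We use the structure equations of a hypersurface, the strong maximum principle and Schauder theory \cite[Theorem 3.5 and Chapter 6]{GT}. The only other result used, as in \cite{D22}, is the standard passage from $C^2$ to $C^{2,\alpha}$ bounds.

\smallskip
\noindent\textbf{Evans--Krylov theorem, global form} (\cite{E,K,CKNS}; see \cite[\S17.8]{GT}).
\emph{Let $\Omega$ be smooth and bounded. Let $\mathcal F(x,z,q,r)$, $x\in\bar\Omega$, be smooth, elliptic and concave in the matrix $r$, on a relatively open set $\mathcal U$ of $2$-jets whose $r$-sections are convex. Suppose $u\in C^\infty(\bar\Omega)$ solves $\mathcal F(x,u,Du,D^2u)=0$, vanishes on $\partial\Omega$, and has its $2$-jets in a compact set $\mathcal K\subset\mathcal U$. Then $\|u\|_{C^{2,\alpha}(\bar\Omega)}\le C$. Here $\alpha>0$ and $C$ depend only on $\Omega$, $\mathcal K$, $\mathcal U$, and local bounds for the derivatives and the ellipticity of $\mathcal F$.}

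\section{Algebra}

A symmetric matrix $h$ with eigenvalues $\kappa_i$ acts on $\Lambda^p\R^n$ by
\[
\hat h(v_1\wedge\dots\wedge v_p)=\sum_k v_1\wedge\dots\wedge hv_k\wedge\dots\wedge v_p .
\]
The operator $\hat h$ is symmetric, depends linearly on $h$, and has eigenvalues $\kappa_I$. Hence $F(h)=\log\det\hat h=\sum_I\log\kappa_I$ is smooth and concave on the convex cone $\{\hat h>0\}$.

Fix $h=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$ in this cone, with $\kappa_1\ge\dots\ge\kappa_n$. Since $\sum\kappa_i>0$, we have $\kappa_1>0$ and $|\kappa_i|\le n\kappa_1$. Put
\[
F_i=\sum_{I\ni i}\frac1{\kappa_I},\qquad T=\sum_iF_i,\qquad Q=\sum_iF_i\kappa_i^2,\qquad \ip\xi\eta_F=\sum_iF_i\xi_i\eta_i,
\]
and let $|\cdot|_F$ be the corresponding norm. Note that $\sum F_i\kappa_i=N$. Put also $G_1=0$ and
\[
G_i=\sum_K\frac1{\kappa_{K\cup\{1\}}\,\kappa_{K\cup\{i\}}}\ge0\qquad(i>1),
\]
where $K$ ranges over the $(p-1)$-element sets containing neither $1$ nor $i$. Then
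\begin{equation}\label{G}
F_i-F_1=(\kappa_1-\kappa_i)G_i\ge0 .
\end{equation}
For a symmetric matrix $b$, the entry of $\hat b$ in position $(K\cup\{1\},K\cup\{i\})$ is $\pm b_{1i}$. So differentiating $\log\det$ gives
\begin{equation}\label{dF}
F'(h)b=\sum_iF_ib_{ii},\qquad
-F''(h)[b,b]=\sum_{I,J}\frac{\hat b_{IJ}^{\,2}}{\kappa_I\kappa_J}\ge2\sum_iG_ib_{1i}^2 .
\end{equation}

\begin{lemma}\label{alg}
Let $p\ge n/2$ and $\M=\prod\kappa_I$. The following hold, with $c,C>0$ depending only on $n$ and an upper bound for $\M$.
\begin{itemize}
\item[(a)] $F_iT\ge\M^{-2/N}$ for all $i$. Consequently $T\ge c$, and $|\xi|\le C\sqrt T\,|\xi|_F$ for all $\xi\in\R^n$. In particular $|\kappa|\le C\sqrt{TQ}$.
\item[(b)] $Q\le C\big(T+\sum_{j\ne r}F_j\kappa_j^2\big)$ for every index $r$.
\item[(c)] If $\kappa_i\le0$, then $F_i\ge c$.
\item[(d)] If $2\kappa_1G_i<F_i$, then $F_i\kappa_1^2\le9Q$.
\end{itemize}
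\end{lemma}

\begin{proof}
(a) We have $1/\kappa_I\le F_i$ for the $Np/n$ sets $I$ containing $i$, and $1/\kappa_I\le T$ for the others. Since $F_i\le T$ and $p/n\ge1/2$,
\[
\M^{-1/N}\le F_i^{p/n}\,T^{1-p/n}\le(F_iT)^{1/2}.
\]

(b) Among the sets containing $r$, let $I$ have the least $\kappa_I$. Then $F_r\le N/\kappa_I$. Hence $F_r\le NF_j$ for $j\in I$, and $F_r\kappa_I^2\le N^2/F_r\le CT$ by (a). Now multiply the inequality $\kappa_r^2\le p\big(\kappa_I^2+\sum_{j\in I\setminus\{r\}}\kappa_j^2\big)$ by $F_r$.

(c) The set $I=\{n-p+1,\dots,n\}$ has the least $\kappa_I$. Since $\kappa_I>0$, we have $\kappa_{n-p+1}>0$, so $i\in I$. Thus $F_i\ge1/\kappa_I\ge\M^{-1/N}$.

(d) By \eqref{G} and the hypothesis, $2\kappa_1(F_i-F_1)\le F_i(\kappa_1-\kappa_i)$. Therefore
\[
F_i\kappa_1\le2F_1\kappa_1-F_i\kappa_i\le2\sqrt{F_1Q}+\sqrt{F_iQ}\le3\sqrt{F_iQ}.\qedhere
\]
\end{proof}

\section{Reduction to an a priori estimate}\label{red}

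Fix $\rho\in C^\infty(\bar\Omega)$ with $D^2\rho\ge2\,\Id$ in $\bar\Omega$, and with $\rho=0$, $D\rho\ne0$ on $\partial\Omega$. Such a function exists by strict convexity. Indeed, if $d$ is the distance to $\partial\Omega$, then $d^2-d$ is uniformly convex on a thin collar $\{d\le d_0\}$. Take its regularized maximum with $\delta|x|^2-d_0/2$ for small $\delta>0$, and multiply by a large constant.

Let $R=\sup|\underline u|+\sup|\rho|$. The function $f_0(x)=\M[\varepsilon\rho](x)$ is smooth, positive and $O(\varepsilon^N)$. Fix $\varepsilon\in(0,1)$ so that $f_0\le f$ whenever $|z|\le R$. For $0\le t\le1$ put $f_t=(1-t)f_0+tf$, and consider
\begin{equation}\label{Pt}
\M[u]=f_t(x,u,\nu)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
In a suitable orthonormal frame, the second fundamental form of the graph is
\[
h=(1+|Du|^2)^{-1/2}g^{-1/2}D^2u\,g^{-1/2},\qquad g=\Id+Du\otimes Du.
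\]
So \eqref{Pt} reads $\mathcal F_t(x,u,Du,D^2u):=F(h)-\log f_t=0$. The set of admissible jets is open, and it is convex for fixed $(x,Du)$. On it, $\mathcal F_t$ is smooth, elliptic, concave in $D^2u$ and nonincreasing in $u$.

\subsection*{Comparison}
\emph{Let $v,w\in C^2(\Omega)\cap C(\bar\Omega)$ be admissible, with $\mathcal F_t[v]\ge\mathcal F_t[w]$ in $\Omega$ and $v\le w$ on $\partial\Omega$. Then $v\le w$.}

Suppose instead that $v-w$ has a positive maximum. At a maximum point $Dv=Dw$. So the segment joining the jets of $v$ and $w$ is admissible at that point, and hence nearby. Integrating along these segments shows that $v-w$ is locally a subsolution of a linear elliptic equation, with continuous coefficients and nonpositive zeroth order coefficient. By the strong maximum principle, the set of maximum points is open. It is also closed, which contradicts the boundary condition.

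This proves uniqueness in Theorem~\ref{main}. Since $f_0\le f_t\le f$ for $|z|\le R$, it also shows that every admissible solution $u\in C^\infty(\bar\Omega)$ of \eqref{Pt} satisfies
\begin{equation}\label{C0}
\underline u\le u\le\varepsilon\rho\ \text{ in }\Omega,\qquad\text{and hence}\qquad Du=sD\rho\ \text{ on }\partial\Omega,\quad\varepsilon\le s\le C .
\end{equation}
From now on, $c$ and $C$ denote positive constants depending only on $n,\Omega,f,\underline u$. In Sections~\ref{grad}--\ref{glob} we prove that every such solution satisfies
\begin{equation}\label{goal}
|Du|\le C,\qquad\kappa_1\le C\qquad\text{on }\bar\Omega.
\end{equation}

\begin{proof}[Proof of existence, given \eqref{goal}]
Let $S$ be the set of $t\in[0,1]$ for which \eqref{Pt} has an admissible solution in $C^\infty(\bar\Omega)$. By Schauder theory, every admissible solution in $C^{2,\alpha}(\bar\Omega)$ is smooth. We have $0\in S$, with $u=\varepsilon\rho$. The linearization of $\mathcal F_t$ has nonpositive zeroth order coefficient, so its Dirichlet problem is uniquely solvable in $C^{2,\alpha}(\bar\Omega)$. By the implicit function theorem, $S$ is open.

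By \eqref{C0} and \eqref{goal}, the solutions are bounded in $C^2(\bar\Omega)$. Each $\kappa_I$ is then bounded above, and so also bounded away from $0$, because $\prod\kappa_I\ge c$. Thus all the jets lie in one compact set of admissible jets. The Evans--Krylov theorem gives a uniform $C^{2,\alpha}(\bar\Omega)$ bound, so $S$ is closed. Hence $1\in S$.
\end{proof}

\subsection*{Notation on the graph}
We identify functions on $\bar\Omega$ with functions on the graph $X=(x,u(x))$, whose connection is $\nabla$. Let $E_1,\dots,E_n,E$ be the standard basis of $\R^{n+1}$, and let
\[
\tau=\ip\nu E=(1+|Du|^2)^{-1/2},\qquad\psi=\log f_t(X,\nu).
\]
We extend $f_t$ to be homogeneous of degree $0$ in $\nu$, and write $\psi_X,\psi_\nu$ for the partial gradients of $\log f_t$. By \eqref{C0}, $\log f_t$ and its partial derivatives up to order two are bounded along the graph. In particular, Lemma~\ref{alg} applies with uniform constants.

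At any given point we use an orthonormal frame $e_i$ with $h_{ij}=\kappa_i\delta_{ij}$. Put
\[
Lv=F'(h)\nabla^2v=\sum_iF_i\nabla_{ii}v.
\]
The Gauss, Weingarten and Codazzi equations give
\begin{equation}\label{str}
\nabla_{ii}X=\kappa_i\nu,\qquad\nabla_i\nu=-\kappa_ie_i,\qquad\nabla_{ii}\nu=-\sum_k(\nabla_kh_{ii})e_k-\kappa_i^2\nu .
\end{equation}
Differentiating $F(h)=\psi$ gives $\sum_iF_i\nabla_kh_{ii}=\nabla_k\psi$. Hence
\begin{equation}\label{L}
LX=N\nu,\qquad L\nu=-Q\nu-\nabla\psi,\qquad\text{where}\quad\nabla_i\psi=\ip{\psi_X}{e_i}-\kappa_i\ip{\psi_\nu}{e_i}.
\end{equation}
Also $\nabla u=E-\tau\nu$, so $|\nabla u|^2=1-\tau^2$. Taking $E$-components above, we get
\begin{equation}\label{tau}
Lu=N\tau,\qquad\nabla_i\tau=-\kappa_i\nabla_iu,\qquad L\tau=-Q\tau-\ip{\nabla\psi}{\nabla u}.
\end{equation}

\section{The gradient estimate}\label{grad}

Let $A\ge1$, and suppose that $\log\tau-Au$ attains its minimum at an interior point. There $\nabla\tau=A\tau\nabla u$. By \eqref{tau}, $\kappa_i=-A\tau<0$ whenever $\nabla_iu\ne0$. So Lemma~\ref{alg}(c) gives $|\nabla u|_F^2\ge c(1-\tau^2)$. Since $f_z\ge0$, we have $\ip{\psi_X}E\ge0$, and so
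\[
\ip{\nabla\psi}{\nabla u}=\ip{\psi_X}{E-\tau\nu}+\ip{\psi_\nu}{\nabla\tau}\ge-CA\tau .
\]
Therefore
\[
0\le L(\log\tau-Au)=-Q-\frac{\ip{\nabla\psi}{\nabla u}}\tau-A^2|\nabla u|_F^2-AN\tau\le CA-cA^2(1-\tau^2).
\]
For a fixed large $A$, this forces $\tau\ge1/2$ at the minimum point. If instead the minimum is on $\partial\Omega$, then $\tau\ge c$ there by \eqref{C0}. Since $u$ is bounded, in both cases there is a uniform constant $a>0$ with
\[
\tau\ge2a\quad\text{on }\bar\Omega .
\]
This is the first half of \eqref{goal}.

\section{The curvature estimate on the boundary}\label{bdry}

Put the origin at a given point of $\partial\Omega$, with inner normal $E_n$. In this section, subscripts on $u$, $\rho$ and $W$ denote Euclidean partial derivatives, and $\alpha,\beta$ range over $1,\dots,n-1$. The function $u-s(0)\rho$ vanishes on $\partial\Omega$ and has zero gradient at $0$. So $u_{\alpha\beta}=s\rho_{\alpha\beta}$ at $0$, and
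\begin{equation}\label{tang}
2\varepsilon\,\Id\le\big(u_{\alpha\beta}(0)\big)\le C\,\Id .
\end{equation}
To bound $u_{\alpha n}(0)$, fix $\alpha$ and a sign, and define on $\bar\Omega$ the bounded function
\[
W=\pm(\rho_nu_\alpha-\rho_\alpha u_n)+\tfrac12\sum_\beta u_\beta^2 .
\]
By \eqref{C0} and $\rho_\beta(0)=0$, we have $0\le W\le C|x|^2$ on $\partial\Omega$.

For a smooth function $\phi(x)$, the chain rule and \eqref{L} give
\begin{equation}\label{phi}
L\phi=\sum_iF_i\,D^2\phi(e_i',e_i')+N\ip{D\phi}\nu,\qquad\tau|D\phi|\le|\nabla\phi|\le|D\phi| .
\end{equation}
Here $e_i'$ is the projection of $e_i$ to $\R^n$, and $\tau\le|e_i'|\le1$.

\subsection*{Step 1: a differential inequality for $W$}
Let $\cL v=Lv+2\ip{\nabla\log\tau}{\nabla v}_F$ and $X_k=E_k+u_kE$. Apply $\nabla_i$ and $L$ to the identity $\ip\nu{X_k}=0$. By \eqref{str} and \eqref{L},
\begin{equation}\label{uk}
\tau\nabla_iu_k=\kappa_i\ip{e_i}{X_k},\qquad\tau\,\cL u_k=\ip{\nabla\psi}{X_k}.
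\end{equation}
Note that $|\nabla\psi|\le C(1+|\kappa|)$. So \eqref{tau}, \eqref{phi}, \eqref{uk} and Lemma~\ref{alg}(a) give
\[
|\nabla u_k|_F+|\nabla\tau|_F\le C\sqrt Q,\qquad|\nabla\rho_k|_F\le C\sqrt T,\qquad|\cL u_k|+|\cL\rho_k|\le C\big(T+\sqrt{TQ}\big).
\]
By the product rule,
\begin{equation}\label{LW1}
\cL W\ge\sum_\beta|\nabla u_\beta|_F^2-C\big(T+\sqrt{TQ}\big).
\end{equation}

Let $m$ be a unit tangent vector orthogonal to $X_1,\dots,X_{n-1}$. The Gram matrix of these $n-1$ vectors is at least the identity, so $\sum_\beta\ip{e_i}{X_\beta}^2\ge1-\ip{e_i}m^2$. Since $\sum_i\ip{e_i}m^2=1$, the right side is at least $1/2$ for all $i$ except possibly one index $r$. By \eqref{uk} and Lemma~\ref{alg}(b),
\[
\sum_\beta|\nabla u_\beta|_F^2\ge\tfrac12\sum_{i\ne r}F_i\kappa_i^2\ge cQ-CT .
\]
Insert this in \eqref{LW1}, return from $\cL$ to $L$, and use Young's inequality:
\[
LW\ge cQ-CT-C\sqrt Q\,\big(\sqrt T+|\nabla W|_F\big)\ge-C_1\big(T+|\nabla W|_F^2\big).
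\]
Put $\lambda=C_1+1$ and $V=e^{\lambda W}-1$. Since $W$ is bounded,
\[
LV\ge c|\nabla V|_F^2-CT\ \text{ in }\Omega,\qquad V\le C|x|^2\ \text{ on }\partial\Omega,\qquad V(0)=0.
\]

\subsection*{Step 2: the mixed derivatives}
Let $\sigma=\rho-\frac12|x|^2$. Then $D^2\sigma\ge\Id$, so $L\sigma\ge cT-C|\nabla\sigma|$ by \eqref{phi}. Let $B>0$, and suppose that $V+B\sigma$ has an interior maximum. At that point Lemma~\ref{alg}(a) gives $B|\nabla\sigma|=|\nabla V|\le C\sqrt T\,|\nabla V|_F$. Hence
\[
0\ge L(V+B\sigma)\ge c|\nabla V|_F^2-C\sqrt T\,|\nabla V|_F+(cB-C)T\ge(cB-C')T,
\]
with constants independent of $B$. Fix $B$ so large that this is impossible, and also so large that $V+B\sigma\le(C-B/2)|x|^2\le0$ on $\partial\Omega$. Then $V+B\sigma\le0$ on $\bar\Omega$, with equality at $0$. Differentiating in the direction $E_n$ gives
\[
\pm(\rho_nu_{\alpha n}-\rho_{\alpha n}u_n)(0)=W_n(0)\le C .
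\]
This holds for both signs, and $|\rho_n(0)|\ge c$. So $|u_{\alpha n}(0)|\le C$.

\subsection*{Step 3: the normal derivative}
By \eqref{tang} and Step 2, there is a constant $C_2$ such that $u_{nn}(0)\ge C_2$ implies $D^2u(0)\ge\varepsilon\,\Id$. In that case all $\kappa_i\ge c$ at $0$, and the equation gives $c^{N-1}\kappa_1\le f_t\le C$. If instead $u_{nn}(0)<C_2$, then $D^2u(0)\le C\,\Id$. In both cases we conclude that
\begin{equation}\label{bd}
\kappa_1\le C\quad\text{on }\partial\Omega .
\end{equation}

\section{The global curvature estimate}\label{glob}

Consider
\[
P=\log\kappa_1-\log(\tau-a)+\tfrac A2|X|^2,
\]
where $A\ge1$ is a new constant, fixed below. The constants $C$ do not depend on $A$. It suffices to bound $\kappa_1$ at a maximum point of $P$. By \eqref{bd}, we may assume that this point is interior and that $\kappa_1\ge A$ there.

Extend the frame $e_i$ by parallel transport along the geodesics from this point. Then $h_{11}\le\kappa_1$ nearby, with equality at the point. So we may replace $\kappa_1$ in $P$ by the smooth function $h_{11}$, and still have a local maximum. At the point, put
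\[
y_i=\frac{\nabla_ih_{11}}{\kappa_1},\qquad\zeta_i=\frac{\nabla_i\tau}{\tau-a}.
\]
The equation $\nabla P=0$ says that $y_i=\zeta_i-A\ip X{e_i}$. With \eqref{tau} and $A\le\kappa_1$, this gives
\begin{equation}\label{yz}
|y_i|+|\zeta_i|\le C\kappa_1,\qquad|y_i^2-\zeta_i^2|\le CA\kappa_1 .
\end{equation}
By \eqref{str} and \eqref{yz}, $|\nabla_{11}\nu|\le C\kappa_1^2$. So the chain rule gives $|\nabla\psi|\le C\kappa_1$ and $|\nabla_{11}\psi|\le C\kappa_1^2$.

Differentiate $F(h)=\psi$ twice in the direction $e_1$. By \eqref{dF} and the Codazzi equation $\nabla_1h_{1i}=\kappa_1y_i$,
\[
\sum_iF_i\nabla_{11}h_{ii}\ge2\kappa_1^2\sum_iG_iy_i^2-C\kappa_1^2 .
\]
The Gauss and Codazzi equations give the usual commutation formula
\[
\nabla_{ii}h_{11}=\nabla_{11}h_{ii}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2.
\]
These two facts and $\sum F_i\kappa_i=N$ yield the first line below. The other two lines follow from \eqref{tau} and \eqref{L}, using $\tau/(\tau-a)\ge1+a$ and $A\le\kappa_1$:
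\begin{align*}
L\log h_{11}&\ge-Q+\sum_i(2\kappa_1G_i-F_i)y_i^2-C\kappa_1,\\
-L\log(\tau-a)&\ge(1+a)Q+\sum_iF_i\zeta_i^2-C\kappa_1,\\
\tfrac A2L|X|^2&=AT+AN\ip X\nu\ge AT-C\kappa_1 .
\end{align*}
Adding, we obtain
\begin{equation}\label{final}
0\ge LP\ge\big(aQ+AT-C\kappa_1\big)+\sum_i\big[(2\kappa_1G_i-F_i)y_i^2+F_i\zeta_i^2\big].
\end{equation}

By Lemma~\ref{alg}(a), $\kappa_1\le C\sqrt{TQ}$. So we can fix $A$, depending only on the data, such that
\[
aQ+AT-C\kappa_1\ge\tfrac a2Q.
\]
The $i$th term of the sum in \eqref{final} is nonnegative if $2\kappa_1G_i\ge F_i$. Otherwise, by \eqref{yz} and Lemma~\ref{alg}(d), it is at least
\[
-F_i|y_i^2-\zeta_i^2|\ge-CA\kappa_1F_i\ge-9CA\,Q/\kappa_1 .
\]
Thus \eqref{final} gives $\frac a2Q\le CA\,Q/\kappa_1$. Since $Q>0$, we get $\kappa_1\le2CA/a$. This proves \eqref{goal} and completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
The range $p\ge n/2$ is sharp for \eqref{key}. Let $p<n/2$, and take $\kappa=(\ell,\delta,\dots,\delta)$ with $\delta=\ell^{-p/(n-p)}$ and $\ell\to\infty$. Then $\M$ is comparable to $1$, while $F_1T$ is comparable to $\ell^{(2p-n)/(n-p)}$, which tends to $0$.
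\end{remark}

\begin{thebibliography}{99}

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear second-order elliptic equations. V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. 41 (1988), 47--70.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem{CJ} J. Chu and H. Jiao, \emph{Curvature estimates for a class of Hessian type equations}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 90.

\bibitem{Di} S. Dinew, \emph{Interior estimates for $p$-plurisubharmonic functions}, Indiana Univ. Math. J. 72 (2023).

\bibitem{D22} W. Dong, \emph{The Dirichlet problem for prescribed curvature equations of $p$-convex hypersurfaces}, arXiv:2208.09794.

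\bibitem{D23} W. Dong, \emph{Curvature estimates for $p$-convex hypersurfaces of prescribed curvature}, Rev. Mat. Iberoam. 39 (2023), 1039--1058.

\bibitem{E} L. C. Evans, \emph{Classical solutions of fully nonlinear, convex, second-order elliptic equations}, Comm. Pure Appl. Math. 35 (1982), 333--363.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GoT} J. Gong and Q. Tu, \emph{The existence of $(\mathbf p,k)$-convex hypersurfaces for a class of Hessian quotient type curvature equations}, arXiv:2604.13578.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013), 149--169.

\bibitem{I} N. M. Ivochkina, \emph{Solution of the Dirichlet problem for curvature equations of order $m$}, Math. USSR-Sb. 67 (1990), 317--339; \emph{The Dirichlet problem for the equations of curvature of order $m$}, Leningrad Math. J. 2 (1991), 631--654.

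\bibitem{JS} H. Jiao and Z. Sun, \emph{The Dirichlet problem for a class of prescribed curvature equations}, arXiv:2202.05003.

\bibitem{K} N. V. Krylov, \emph{Boundedly nonhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. 47 (1983), 75--108.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. 123 (2004), 235--264.

\end{thebibliography}

\end{document}
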